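# A finite pruning front for every decorated homoclinic orbit of the horseshoe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendoza described the dynamics forced by a homoclinic orbit of Smale's horseshoe by a pruning region, for three families of decorations. We obtain such a description for every decoration, and for every finite set of decorations. The region is bounded by a monotone staircase with finitely many eventually periodic corners, and a terminating algorithm computes it. Outside the stable and unstable sets of finitely many periodic orbits, the pruned horseshoe is topologically conjugate to the Handel–Miller core. The conjugacy preserves braid types.

## 1. Introduction

Let $F$ be Smale's horseshoe, and identify its invariant Cantor set with $\Sigma=\{0,1\}^{\mathbb Z}$. A finite, possibly empty, word $w$, called a *decoration*, determines the homoclinic orbit
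$$P^w={}^\infty01a\,w\,b10^\infty .$$
The choice of $a,b\in\{0,1\}$ is immaterial. As in [M1], the dynamics *forced* by a finite union $P$ of such orbits is the Handel–Miller core $h:\mathcal C_P\to\mathcal C_P$, defined in §2.

### Previous results

De Carvalho and Hall [dCH2] conjectured that the orbits forced by $P^w$ are those avoiding a pruning region. Mendoza [M1] established this, up to finite-to-one semiconjugacy, for *maximal*, *P-list* and *star* decorations. He also proposed a general method of eliminating bigons [M1, M2]; see [HM] for finite sets of orbits. That method is not guaranteed to stop, and [M1, §3] reports decorations for which it produces infinitely many pruning domains.

For finite invariant sets, de Carvalho and Hall [dCH1] related pruning to Thurston's classification. For homoclinic orbits, Collins [C1, C2] computes graph representatives and entropy bounds. These results do not describe the forced set by finitely many inequalities on horseshoe codes.

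### The result

Order one-sided sequences unimodally: $u\prec v$ if $u_0+\dots+u_k$ is even, where $k$ is the first index at which they differ. For $s\in\Sigma$ put
$$s^-=s_{-1}s_{-2}\cdots,\qquad s^+=s_1s_2\cdots .$$
A *finite front* is a list of pairs $(u_1,v_1),\dots,(u_m,v_m)$ of one-sided sequences. Its pruning region and pruned horseshoe are
$$\mathcal P=\{s:\text{no $i$ satisfies both } s^-\preceq u_i\text{ and }s^+\preceq v_i\},\qquad
\Sigma_{\mathcal P}=\Sigma\setminus\bigcup_{n\in\mathbb Z}\sigma^n\mathcal P .$$
Thus $\mathcal P$ is a finite union of open rectangles in the coordinates $(s^-,s^+)$. It has the monotone, symmetric shape proposed in [CGP].

Call a subset of a dynamical system *thin* if it lies in the stable and unstable sets of finitely many periodic orbits. A thin set contains only finitely many periodic points.

**Theorem.** *Let $P$ be the union of the orbits $P^w$ over any nonempty finite set of decorations. A terminating algorithm produces a finite front, with all $u_i,v_i$ eventually periodic, and a sofic shift $X\subset\Sigma_{\mathcal P}$ with the following properties.*

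**(a)** *The set $\Sigma_{\mathcal P}\setminus X$ lies in the unstable sets of finitely many periodic orbits.*

**(b)** *There are shifts of finite type $E,Y$ and finite-to-one factor maps*
$$\mathcal C_P\xrightarrow{\ c\ }E\xleftarrow{\ \rho\ }Y\xrightarrow{\ \pi\ }X,$$
*each one-to-one over the complement of a thin set.*

**(c)** *After a thin invariant set is removed from each, $\mathcal C_P$ and $\Sigma_{\mathcal P}$ are topologically conjugate, and corresponding periodic orbits have the same braid type.*

In particular $\mathcal C_P$ and $\Sigma_{\mathcal P}$ have the same entropy. For a single decoration, it is the logarithm of the spectral radius of a computable nonnegative integer matrix of size at most $2|w|+3$.

The theorem removes all restrictions on the decorations, and it shows that finitely many rectangles always suffice. Its form differs from that in [M1] in two respects.

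* Part (b) gives a chain of factor maps. It reduces to a single semiconjugacy $\mathcal C_P\to X$ when $\rho$ is injective, which I do not claim in general.
* The region is symbolic. I do not claim that each rectangle separately is a pruning domain supporting an isotopy.

The proof uses three existing ideas: finite families of arc classes, as in Handel's fitted families [H]; pulling tight as a form of pruning [dCH1]; and bigons as the obstruction to being forced [M1]. We tighten the iterates of a curve by one fixed finite rule, which yields $X$. The main step, in §5, shows that the staircase spanned by $X$ admits only a thin set of further orbits.

## 2. Setting

### The horseshoe

Let $Q=[0,1]^2$, and let $D=D_-\cup Q\cup D_+$, where $D_-$ and $D_+$ are half-disks attached on the left and right. The map $F$ is an orientation-preserving homeomorphism of $\mathbb R^2$ with $F(D)\subset\operatorname{int}D$. On $Q$ it has the two branches
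$$F(x,y)=\begin{cases}(5x-1,\ (1+y)/5),&x\in[1/5,2/5],\\ (4-5x,\ (4-y)/5),&x\in[3/5,4/5].\end{cases}$$
They carry the symbols $0$ and $1$, and their images are the lower and upper *legs*. The strip between the branches is bent through $D_+$. The two remaining pieces of $D$ are mapped into $D_-$. Finally, $\bigcap_{n\ge0} F^n(D_-)$ is a sink $\omega$, and $\bigcup_{n\ge0} F^{-n}(D)=\mathbb R^2$.

We identify $K=\bigcap_{n\in\mathbb Z} F^n(Q)\subset[1/4,3/4]^2$ with $\Sigma$. The abscissa of $s$ is a strictly increasing function of $s_0s_1\cdots$. Its height is a strictly increasing function of $s^-$. The fixed point $0^\infty$ is $p=(1/4,1/4)$.

We will use the following observation.

**(∗)** *Given a finite set of heights, the points $z\in K$ for which $F^{-n}z$ has one of these heights for infinitely many $n\ge0$ lie in the unstable sets of finitely many periodic orbits.*

Indeed, if a height occurs twice on an orbit, the past that it encodes is periodic.

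### The core

For a word $v$, let $G_v$ be the open interval of abscissae that follow the branches $v$ and then land in $(2/5,3/5)$. For each decoration $w$ of $P$, choose a small closed disk in $G_w\times(2/5,3/5)$. These disks and all their iterates are the *punctures*.

The chosen disk lies in the wandering rectangle with corners ${}^\infty01a\cdot wb10^\infty$. So we have slid $P^w$ to an adjacent orbit running from $\infty$ to $\omega$. This replaces the DA isotopies used for the same purpose in [M1].

Remove $\omega$ and the interiors of the punctures from the plane. The resulting surface $L$ has two ends, and $F|_L$ is endperiodic. (The model in [M1] corresponds to also deleting the invariant line from $\infty$ through $p$ to $\omega$. We keep this reducing line so that the junctures are closed curves.)

Let $\Gamma_0$ bound a slightly smaller stadium in $D$ whose interior contains $F(D)$ and all punctures of $D$. Put
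$$\Gamma_n=F^n(\Gamma_0),\qquad \Delta_n=F^n(\partial D_-).$$
Give $L$ a complete hyperbolic metric with geodesic boundary and no half-planes. Let $\gamma_n,\delta_n$ be the geodesics isotopic to $\Gamma_n,\Delta_n$. We use the following results of Handel–Miller theory [CCF, §4, in particular Theorem 4.54, and §6].

**(H1)** The curves $\gamma_{-n}$ and $\delta_n$ leave every compact set as $n\to+\infty$. The sets
$$\Lambda^u=\overline{\textstyle\bigcup\gamma_n}\setminus\textstyle\bigcup\gamma_n,\qquad \Lambda^s=\overline{\textstyle\bigcup\delta_n}\setminus\textstyle\bigcup\delta_n$$
are closed geodesic laminations, and $\Lambda^u\cup\bigcup\gamma_n$ is transverse to $\Lambda^s\cup\bigcup\delta_n$.

**(H2)** $F|_L$ is isotopic to a homeomorphism $h$ with $h(\gamma_n)=\gamma_{n+1}$ and $h(\delta_n)=\delta_{n+1}$.

**(H3)** Only finitely many leaves of either lamination are isolated on at least one side.

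The *core* is $\mathcal C_P=\Lambda^u\cap\Lambda^s$, with the map $h$.

Extend $h$ to the plane. Two periodic orbits have the same *braid type* if an orientation-preserving homeomorphism carries one to the other and conjugates the maps up to isotopy relative to the orbit.

We also use the bigon criterion and the uniqueness of minimal position for two systems of disjoint curves or arcs [FM, §§1.2, 2.3].

## 3. Tightening by a finite rule

### Columns and strands

Delete from $[0,1]$ the intervals $G_v$ for all suffixes $v$ of the decorations, including the empty suffix. Let $I_1<\dots<I_r$ be the remaining closed intervals. The *columns* $Q_i=I_i\times[0,1]$ cover $K$ and miss the punctures. Each carries the symbol $0$ or $1$, according to its side of $x=1/2$.

The preimage of $I_j$ under either branch misses the deleted intervals. It therefore lies in a unique $I_i$, and we write $i\to j$. Consequently:

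* the column of $z\in K$ is determined by its symbol and the column of $Fz$;
* bi-infinite paths for the relation $\to$ correspond bijectively to points of $K$.

Put $R=Q\cup D_+$, and let $J$ be the left side of $Q$. The disk $R$ contains $\kappa=\sum_w(|w|+2)$ punctures. A simple arc in $R$ with ends on $J$, missing the punctures, cuts off a disk along $J$. The arc is *essential* if this disk contains a puncture. Its *class* is its isotopy class, with ends allowed to slide in $J$. Two disjoint essential arcs have the same class exactly when they cut off the same punctures. They then bound a puncture-free strip.

A finite system of disjoint curves or arcs is *straight* if it meets the columns in horizontal segments of full width that miss $K$. These segments are its *strands*. The image of a straight system is straight. A strand in $Q_i$ has exactly one *child*, contained in its image, in each $Q_j$ with $i\to j$.

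A *bigon* is a puncture-free disk outside the columns, bounded by a subarc of the system and a segment of a vertical side of a column. A straight system without bigons is *taut*.

An innermost bigon can be removed by pushing it across the column. This deletes two adjacent strands. The isotopy can be chosen to fix the punctures, all other strands, and all points of $K$ except those between the two deleted strands.

**Lemma 1.** *Let $T$ be a taut system of closed curves in $D$, each meeting $J$. Then $F(T)$ has no bigon in $D_-$, and all its arcs in $R$ are essential. Hence $F(T)$ can be made taut by bigon removals supported in $\operatorname{int}R$.*

*Proof.* We have $D\cap F^{-1}(R)=R'=[1/5,4/5]\times[0,1]$. The vertical sides of $R'$ lie in $Q_1$ and $Q_r$. Cut $T$ along these sides.

A piece with both ends on the same side cuts off a disk. That disk contains a puncture, since otherwise the column sides would cut a bigon off it. Its image therefore contains a puncture too. This handles the arcs of $F(T)\cap D_-$, and the arcs of $F(T)\cap R$ with both ends in the same leg.

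An arc in $F(R')$ joining the two legs cuts off the gap between them. This gap contains a puncture.

Finally, a bigon on the right side of $Q_1$ would come from an inessential arc, so none ever appears. ∎

Define taut systems recursively by
$$T_0=\Gamma_0,\qquad T_{N+1}=\Gamma_0\cup\tau_NF(T_N),\tag{1}$$
where $\tau_N$ is a sequence of bigon removals inside $\Gamma_0$. Then $T_N$ is isotopic to $\Gamma_0\cup\dots\cup\Gamma_N$.

Let $\mathcal A$ be the set of classes of arcs of the systems $T_N\cap R$. The sets of punctures they cut off are nonempty and pairwise nested or disjoint. Hence
$$|\mathcal A|\le2\kappa-1 .$$

Define a directed graph $\mathcal E$ on $\mathcal A$ as follows. For a taut arc $\alpha$ of class $a$, draw one edge $a\to a'$ for each component of $F(\alpha)\cap R$ of class $a'$. By uniqueness of minimal position, this is independent of $\alpha$. Let $E$ be the edge shift of $\mathcal E$.

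The graph is computed by starting with the class of $\Gamma_0\cap R$ and taking images until no new class appears.

### The rule

Choose a taut system $A$ with one arc of each class in $\mathcal A$. Call its strands *letters*. Choose, once and for all, a sequence of innermost bigon removals that makes $F(A)\cap R$ taut.

Up to an isotopy preserving the vertical segments of the columns, $T_N\cap R$ is obtained from $A$ by replacing each arc by zero or more parallel copies. So each strand of $T_N$ is a copy of a letter, which we call its *type*.

From now on, $\tau_N$ in (1) is the chosen sequence of removals, performed on the parallel copies. Each bigon of the model becomes a nested family, which is removed from the inside out.

By induction, the strands on the $n$th curve of $T_N$, and their types, do not depend on $N\ge n$. Let $\mathcal S$ be the set of all these strands. Call a point of $K$ *swept* if it lies between two children that are deleted together at some step.

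**Lemma 2.**

1. *For two distinct letters in one column, all strands of one type lie below all strands of the other.*
2. *Let $e$ be a letter in $Q_i$, and let $i\to j$. Either the children in $Q_j$ of the strands of type $e$ are all retained and have a common type, or they are all deleted. In the second case, their mates are children of strands of a single type $\bar e\ne e$.*
3. *No strand of $\mathcal S$ lies between two children deleted together.*
4. *There is an isotopy from the identity to a homeomorphism $\theta_N$ carrying $\Gamma_0\cup\dots\cup\Gamma_N$ to $T_N$. It fixes $\omega$, the punctures, the strands of $T_N$, and every $z\in K$ for which none of $z,F^{-1}z,F^{-2}z,\dots$ is swept.*

*Proof.* Statements 1 and 2 follow from the description by parallel copies. For 3, take $N$ so large that the strand and the pair both occur in the construction of $T_N$. The pair is adjacent when it is deleted. For 4, put $\theta_0=\mathrm{id}$ and $\theta_{N+1}=\tau_NF\theta_NF^{-1}$, and use induction. ∎

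## 4. The sofic shift and its front

Let $\mathcal G$ be the graph on the letters with an edge $e\to e'$ when strands of type $e$ have retained children of type $e'$. Let $Y$ be its shift of bi-infinite paths.

Recording columns gives a map $\pi:Y\to K$. Put $X=\pi(Y)$, which is a sofic shift. Recording the component of $F(A)\cap R$ that contains each child gives a map $\rho:Y\to E$.

The image of the bottom edge of $\Gamma_0$ surrounds all punctures of $R$, as $\Gamma_0\cap R$ does. Thus the type of the bottom strand of $\Gamma_0$ in $Q_1$ has a loop in $\mathcal G$. It follows that $p\in X$, and that every class of $\mathcal A$ occurs on the $n$th curve for all large $n$.

Given $(e_k)\in Y$, take a strand of type $e_{-n}$ and follow its descendants to time $0$. The resulting strand has height within $5^{-n}$ of that of $\pi((e_k))$. Hence

$$\pi((e_k))\text{ is a limit of points on its own vertical line that lie on strands of type }e_0.\tag{2}$$

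By Lemma 2(3), no point of $X$ is swept.

Let $H_e$ be the smallest closed interval containing the heights of all strands of type $e$. Let $\mathcal H$ be the finite set of endpoints of these intervals. By Lemma 2(1), intervals belonging to distinct letters of one column can meet only in $\mathcal H$.

**Lemma 3.** *The maps $\pi:Y\to X$ and $\rho:Y\to E$ are finite-to-one factor maps, one-to-one over the complements of thin sets.*

*Proof.* A letter and the next column determine the next letter. So distinct points in a fibre $\pi^{-1}(z)$ have distinct letters at all sufficiently negative times. This bounds the size of the fibre by the number of letters. If the fibre has more than one point, (2) shows that $F^{-n}z$ has height in $\mathcal H$ for all large $n$. Now apply (∗).

For an edge $a\to a'$ of $\mathcal E$ and a letter $e'$ of $a'$, exactly one edge of $\mathcal G$ over it ends at $e'$. Finite paths therefore lift backwards, and $\rho$ is onto by compactness. Also, distinct points in a fibre of $\rho$ have distinct letters at all sufficiently positive times. So the fibres are finite.

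Call a forward path in $\mathcal E$ *ambiguous* if it has two lifts with different initial letters. Let $\alpha$ be an arc of some $T_N$, of class $a$, with $l$ strands. Paths of length $n$ from $a$ index the arcs descended from $\alpha$ after $n$ steps.

The strands of these arcs lie on $F^n(\alpha)$. In the order along $F^n(\alpha)$, the strands of each arc are consecutive. So are the descendants of each strand of $\alpha$. Hence at most $l-1$ of these arcs contain descendants of two different strands of $\alpha$.

This bound is independent of $n$, so there are only finitely many infinite ambiguous paths. If a point of $E$ has two preimages, all its sufficiently late tails belong to this finite set. It is therefore forward asymptotic to one of finitely many periodic orbits. ∎

For each letter $e$ occurring in $Y$, define
$$u_e=\max\{\pi(\mathbf e)^-:\mathbf e\in Y,\ e_0=e\},\qquad
v_e=\max\{\pi(\mathbf e)^+:\mathbf e\in Y,\ e_0=e\}.$$
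**The front in the theorem is the list of these pairs $(u_e,v_e)$.**

To compute $v_e$, discard the letters that do not occur in $Y$ and choose symbols greedily. The next choice depends only on the set of letters reached by the word chosen so far, and on the parity of that word. There are finitely many such states, so $v_e$ is eventually periodic and is found in finitely many steps. Reversing the edges gives $u_e$. This completes the algorithm.

For $z=(x,y)\in K$, put
$$B(z)=\{(x',y')\in Q:\ |x'-\tfrac12|\le|x-\tfrac12|,\ y'\ge y\}.$$
A point $t\in K$ lies in $B(z)$ exactly when $t^-\succeq z^-$ and $t^+\succeq z^+$. Paths can be spliced at $e$, so a single point of $X$ attains both $u_e$ and $v_e$. Therefore
$$z\in\mathcal P\iff B(z)\cap X=\varnothing.\tag{3}$$
In particular $X\subset\Sigma_{\mathcal P}$.

## 5. The front cuts out $X$ up to a thin set

Put $\Omega=\mathbb R^2\setminus X$. This is a connected open set, and its universal cover is a plane.

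Suppose that distinct points $z,z'\in K$ differ only at positions in a finite interval $[a,b]$. The points $F^az,F^az'$ are joined by a horizontal segment; denote its image under $F^{-a}$ by $[z,z']^u$. The points $F^{b+1}z,F^{b+1}z'$ are joined by a vertical segment; denote its image under $F^{-b-1}$ by $[z,z']^s$. These arcs do not depend on the choice of $[a,b]$.

Call $z'$ a *partner* of $z$ if both arcs lie in $\Omega$ and are homotopic there relative to their ends. This relation is $F$-invariant.

**Lemma 4.** *A point of $\Sigma_{\mathcal P}$ has no partner.*

*Proof.* Suppose that $z\in\Sigma_{\mathcal P}$ has a partner. Choose a partner $z'$ minimizing $b-a$, where $a$ and $b$ are the first and last positions of disagreement. After shifting, assume $b=0$. Then $z=(x,y)$ and $z'=(1-x,y')$.

Let $U$ be the path that rises from $z$ to the top of $Q$, follows the top edge, and descends to $z'$. The arc $[z,z']^s$ contains both vertical parts of $U$. It is homotopic to $U$ in $\Omega$, because the gap between the legs of $F(Q)$ misses $K$.

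By (3), $B(z)\cap X$ is nonempty. Let $q$ be a highest point of this set. Let $V$ be the part of $B(z)$ strictly higher than $q$. It is a convex subset of $\Omega$, and $z\notin V$.

We claim that there is a point $t\in[z,z']^u\cap V$ with the following property. The subarc from $z$ to $t$ is homotopic in $\Omega$ to a path that rises from $z$ into $V$ and then stays in $V$.

If $z'\in V$, take $t=z'$. Otherwise both vertical parts of $U$ reach the height of $q$. They miss $X$, so $q$ lies strictly between them. The open vertical ray from $q$ up to infinity is then a properly embedded line in $\Omega$, and $U$ crosses it exactly once.

Lift $U$ and $[z,z']^u$ with the same ends. The lift of the ray crossed by the lift of $U$ separates these ends. It therefore meets the lift of $[z,z']^u$. Since $[z,z']^u\subset D$, the intersection projects to a point $t\in V$. This proves the claim.

Let $z''\in V$ have the abscissa of $z$ and the height of $t$. Let $\ell$ be the full horizontal segment of $Q$ through $F^az$. The arc $F^{-a}(\ell)$ contains $t$ and meets $Q$ in horizontal segments of full width. It therefore contains the segment from $t$ to $z''$. Hence $z''\in K$, and $z''\ne z$ differs from $z$ only at positions in $[a,-1]$.

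The path from $z$ to $t$ to $z''$ lies in $\Omega\cap F^{-a}(\ell)$. So it contains $[z,z'']^u$ and is homotopic to it in $\Omega$. By the claim, it is also homotopic to the vertical segment $[z,z'']^s$. Thus $z''$ is a partner of $z$. This contradicts minimality, and is impossible outright if $a=0$. ∎

**Lemma 5.** *Every swept point has a partner. Hence no point of $\Sigma_{\mathcal P}$ is swept.*

*Proof.* Let $z$ lie between two children deleted together from the $n$th curve. Let $\nu$ be the vertical segment through $z$ joining them. It misses $X$.

At the moment of deletion, $\nu$ and a subarc of the curve bound a disk missing $X$. The isotopies that brought $\Gamma_n$ to this position fix $X$ and the two children. So $\nu$ and a subarc of the original curve $\Gamma_n$ form a null-homotopic loop in $\Omega$. Lift it to a closed loop in the universal cover.

Let $\ell$ be the full horizontal segment of $Q$ through $F^{-n-1}z$. Its image $F(\ell)$ lies inside $\Gamma_0$ and has both ends in $D_-$. Join each end to $p$ by a straight segment, and apply $F^n$. This gives a path $\lambda$ from $p$ to $p$ through $z$, disjoint from $\Gamma_n$.

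Apart from $p$, the two added pieces lie in the forward-invariant set $D\cap\{x<1/4\}$. So $\lambda$ meets $\nu$ only in the finitely many transverse crossings of $F^{n+1}(\ell)$. These are points of $K$ that agree with $z$ outside $[-n-1,-1]$.

Since $p\in X$, the maximal subpath of $\lambda$ in $\Omega$ through $z$ is proper. Its lift through the lift of $z$ therefore crosses the lifted loop an even number of times. Hence it crosses the lift of $\nu$ a second time. The projection of this crossing is a partner of $z$. ∎

**Proof of Theorem (a).** Call $z\in K$ *inner* if its height lies in $\operatorname{int}H_e$ for a letter $e$ of its column. This letter is unique.

Suppose that $z\in\Sigma_{\mathcal P}$ is inner. It lies between two strands of type $e$, so $Fz$ lies between two of their children. If these children were deleted, then by Lemma 2(1,2) their mates would both lie above them or both lie below them. One of the two pairs would then sweep $Fz$, contrary to Lemma 5.

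So the children are retained, and $Fz$ is inner with a letter $e'$ such that $e\to e'$. Consequently, a point of $\Sigma_{\mathcal P}$ that is inner at arbitrarily negative times belongs to $X$.

A *hole* is a set $I_i\times W$, where $W$ is a component of the complement in $[0,1]$ of the intervals $H_e$ belonging to $Q_i$. There are finitely many holes, say $d$. They miss all strands of $\mathcal S$, and they miss $X$ by (2). Put
$$Z=\{z\in\Sigma_{\mathcal P}:F^{-n}z\text{ lies in a hole for every }n\ge0\}.$$

If $z\in\Sigma_{\mathcal P}\setminus X$, then either $F^{-n}z$ has height in $\mathcal H$ for infinitely many $n$, or $F^{-n}z\in Z$ for all large $n$. By (∗), it suffices to prove that the points of $Z$ have at most $d^2$ different heights.

Suppose not. Choose $d^2+1$ points of $Z$ with different pasts, and choose $n$ so that their blocks in positions $[-n,-1]$ are different. Two of them, $z$ and $t$, lie in a common hole at time $0$ and in a common hole at time $-n$.

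Let $z'\ne z$ be obtained from $z$ by replacing its block in $[-n,-1]$ by that of $t$. We show that $z'$ is a partner of $z$, contradicting Lemma 4.

*Step 1: $z'$ is not swept at any time $\le0$.* Columns are determined backwards by symbols. So $z'$ has the same columns as $t$ at times $-n,\dots,0$. At times $\le-n$ it has the same columns and heights as $z$, and is therefore not swept.

At time $-n$, the points $z'$ and $t$ lie in one hole. Now suppose that two points of one column are separated by no strand of $\mathcal S$, and that their images lie in one column. Then no child, retained or deleted, separates the images. In particular, one image is swept exactly when the other is.

Induction from time $-n$ to time $0$ proves Step 1. It also shows that no strand of $\mathcal S$ separates $z'$ from $t$, and hence none separates $z'$ from $z$.

*Step 2: the two arcs lie in $\Omega$.* The segment $F^{-n}[z,z']^u$ lies in a hole, so $[z,z']^u$ misses $X$. The vertical segment $[z,z']^s$ meets no strand of $\mathcal S$, so its interior misses $X$ by (2). Thus the loop $\beta$ formed by the two arcs lies in $\Omega$.

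*Step 3: $\beta$ is null-homotopic in $\Omega$.* The image of $\beta$ is a finite connected planar graph. By (2), every complementary component that meets $X$ contains a point of a strand of $\mathcal S$. Choose one such point in each of these components, obtaining a finite set $\Pi$. Take $N$ so large that these strands all belong to $T_N$.

The arc $[z,z']^u$ lies in $F^k(D)$ for every $k$, so it lies inside $\Gamma_N$. By Step 1 and Lemma 2(4), the isotopy to $\theta_N$ fixes $z$, $z'$ and $\Pi$. It moves this arc into the open disk bounded by $\theta_N(\Gamma_N)$. That disk is disjoint from $T_N$, and therefore from $\Pi$.

The segment $[z,z']^s$ misses $T_N$ and has its ends in the same disk, so it lies in that disk too. Hence $\beta$ is null-homotopic in $\mathbb R^2\setminus\Pi$.

Finally, $\mathbb R^2\setminus\Pi$ retracts onto the union of $\beta$ and its bounded complementary components that miss $\Pi$. This union lies in $\Omega$. So $\beta$ is null-homotopic in $\Omega$, and $z'$ is a partner of $z$. ∎

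## 6. Coding the core

Let $M$ be the closure of the component of $L\setminus\delta_0$ containing the end $\infty$.

For $n\ge1$, the $n$th curve of $T_N$ is in minimal position with $\Delta_0$. Indeed, its arcs in $R$ are essential. Each of its arcs in $D_-$ cuts off a puncture within one component of $F(D)\cap D_-$, and the other component also contains a puncture.

For $n\ge2$, this curve is also in minimal position with $\Delta_1$. This is because, inside $D_-$, it equals the $F$-image of the $(n-1)$st curve of $T_{N-1}$.

There is therefore a homeomorphism $\Theta_N$ of $L$, isotopic to the identity, that carries the curves numbered $2,\dots,N$ of $T_N$, together with $\Delta_0$ and $\Delta_1$, to their geodesics.

This identifies the arcs of $\gamma_n\cap M$ with the arcs in $R$ of the $n$th curve. In the universal cover, an arc is specified by the lift of the closed curve carrying it and the two lifts on which it ends. So the identification is independent of $N$. For the same reason, since $h$ is isotopic to $F$, applying $h$ corresponds to applying $F$ and tightening.

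Arcs of one class are parallel. Each is homotopic, relative to its ends, to a fixed one extended by two embedded subarcs of $\delta_0$. The geodesic arcs of each class therefore have bounded length.

Taking limits, every component of $\Lambda^u\cap M$ is an arc with class in $\mathcal A$. Moreover the set $\mathcal L_a$ of arcs of class $a$ in
$$\Big(\Lambda^u\cup\bigcup_{n\ge2}\gamma_n\Big)\cap M$$
is compact. By transversality, each edge $a\to a'$ of $\mathcal E$ gives a continuous map $\mathcal L_a\to\mathcal L_{a'}$. It sends $\alpha$ to the corresponding component of $h(\alpha)\cap M$.

The core lies in the union of these arcs and misses $\delta_0$. In particular it is compact. Recording the edges followed by the arcs through the points $h^k\zeta$ defines a continuous equivariant map $c:\mathcal C_P\to E$.

**Lemma 6.** *The map $c$ is onto, at most two-to-one, and one-to-one over the complement of a thin set.*

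*Proof.* Fix a point of $E$, with vertex sequence $(a_k)$.

*The past determines one arc.* The images of $\mathcal L_{a_{-n}}$ in $\mathcal L_{a_0}$ are nested, nonempty and compact. Their intersection consists of arcs of $\Lambda^u$.

Take two arcs in this intersection, and lift them so that they join the same two lifts of $\delta_0$. For every $n$, they are corresponding subarcs of the $h^n$-images of parallel arcs. So their leaves cross the same two lifts of $\delta_n$, one in each direction. By (H1) these lifts recede to infinity. The leaves therefore have the same ideal endpoints and coincide. Thus the intersection is a single arc $\alpha$.

*The future determines one or two points.* It selects nested subarcs of $\alpha$. The $n$th has its ends on $\delta_{-n}$, and its interior misses $\delta_{-m}$ for all $m\le n$. Their intersection is a point of $\Lambda^s$, or a segment with ends in $\Lambda^s$.

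In the second case the interior of the segment misses every $\delta_m$. By transversality it misses $\Lambda^s$. So the fibre of $c$ has one or two points. If it has two, both lie on leaves of $\Lambda^s$ that are isolated on one side.

*The exceptional set is thin.* By (H3) there are finitely many such leaves, and $h$ permutes them. Let $\lambda$ be one that meets the core. Choose $m\ge1$ such that $g=h^m$ preserves $\lambda$ and its orientation.

By (H1), a compact $g$-invariant set misses every $\gamma_k$. Thus $\lambda$ is not a closed curve. Likewise, a segment of $\lambda$ between two fixed points of $g$ misses every $\gamma_k$, and so has no core point in its interior. Hence $g$ fixes at most two core points of $\lambda$.

Let $\zeta\in\lambda\cap\mathcal C_P$. The segment $[\zeta,g\zeta]\subset\lambda$ misses $\gamma_k$ for all $k$ below some $k_0$. Therefore
$$\lambda_j=\bigcup_{i\ge j}g^i[\zeta,g\zeta]$$
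misses $\gamma_k$ for $k<k_0+mj$.

By compactness and transversality, there is a $k_1$ such that every unit segment of $\Lambda^s$ centred at a core point meets some $\gamma_k$ with $k\le k_1$. So for large $j$, the set $\lambda_j$ cannot be a half-line of infinite length. The monotone sequence $g^j\zeta$ therefore converges in $\lambda$ to a fixed core point.

Thus $\lambda\cap\mathcal C_P$ is thin, and so is its image in $E$. ∎

Lemmas 3 and 6 prove Theorem (b).

## 7. Conjugacy and braid types

Finite-to-one factor maps preserve thinness under images and preimages. For preimages, use the fact that a finite $\omega$- or $\alpha$-limit set is a periodic orbit.

Let $Y_0$ consist of the points $\mathbf e\in Y$ such that:

* the fibres of $c$ and $\rho$ over $\rho(\mathbf e)$ are single points;
* the fibre of $\pi$ over $\pi(\mathbf e)$ is a single point;
* if $\pi(\mathbf e)$ is periodic, no point of its orbit has height in $\mathcal H$.

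The last condition excludes only finitely many orbits. So $Y_0$ is invariant and has thin complement.

A continuous surjection of compact metric spaces is a homeomorphism over any set on which its fibres are single points. Hence $\pi\rho^{-1}c$ is a conjugacy from $c^{-1}\rho(Y_0)$ onto $\pi(Y_0)$. These sets have thin complements in $\mathcal C_P$ and, by (a), in $\Sigma_{\mathcal P}$.

It remains to compare braid types. Let $\mathbf e\in Y_0$ be periodic. Put $z=\pi(\mathbf e)$ and $\zeta=c^{-1}\rho(\mathbf e)$, and let $O$ be the orbit of $\zeta$.

*The two orbits occupy corresponding strips.* Each $F^{-n}z$ lies between two strands of type $e_{-n}$. Follow their arcs along $\mathbf e$ to time $0$. This gives parallel arcs $\alpha_n^\pm$ whose strip contains $z$. Their strands of type $e_0$ converge to the height of $z$. By the proof of Lemma 6, their geodesic counterparts converge to the arc of $\Lambda^u\cap M$ through $\zeta$.

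Any fixed arc of this class in a system $T_N$ lies outside the strip between $\alpha_n^-$ and $\alpha_n^+$ for large $n$. So $z$ and $\zeta$ lie on corresponding sides of that arc and its geodesic counterpart. In particular, $\zeta$ lies between the counterparts of $\alpha_n^\pm$. The same holds for all iterates.

Distinct points of $O$ have distinct pasts in $E$, so they lie on distinct arcs of $\Lambda^u\cap M$. For large $N$, they therefore lie in distinct open rectangles $S_j$ complementary to
$$\delta_0\cup\gamma_2\cup\dots\cup\gamma_{N-1}.\tag{4}$$
Moreover, $\Theta_N(F^jz)$ and $h^j\zeta$ lie in the same complementary component even after $\gamma_N$ and $\delta_1$ are added. Adjust $\Theta=\Theta_N$ inside these components so that $\Theta(F^jz)=h^j\zeta$.

*The maps are isotopic relative to $O$.* Put
$$g=h^{-1}\Theta F\Theta^{-1}.$$
This map fixes $O$ pointwise and is isotopic to the identity on $L$.

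By Lemma 2(4), $\Theta(\Gamma_n)$ is isotopic to $\gamma_n$ in $L\setminus O$ for $2\le n\le N$. Also $\Theta(\Delta_i)=\delta_i$ for $i=0,1$. Hence $g$ preserves the isotopy class in $L\setminus O$ of each curve in (4). These curves are in minimal position, so after an isotopy relative to $O$ we may assume that $g$ preserves each of them.

The lift of $g$ that commutes with the deck group preserves every lift of these geodesics, and each of its sides. It therefore preserves each face, edge and vertex of the lifted arrangement. All these cells are convex. So the geodesic homotopy from $g$ to the identity preserves $L\setminus\bigcup S_j$, which is a deformation retract of $L\setminus O$.

The map $\pi_1(L\setminus O)\to\pi_1(\mathbb R^2\setminus O)$ is onto. Thus the extension of $g$ to the plane induces an inner automorphism of $\pi_1(\mathbb R^2\setminus O)$. Since it preserves orientation, it is isotopic to the identity relative to $O$ [FM, §1.4].

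Therefore $\Theta F\Theta^{-1}$ is isotopic to $h$ relative to $O$. This proves (c). ∎

Finite-to-one factor maps preserve entropy, and an ergodic measure carried by a thin set is periodic. So $\mathcal C_P$, $E$ and $\Sigma_{\mathcal P}$ have equal entropy. For one decoration, $\mathcal E$ has at most $2\kappa-1=2|w|+3$ vertices, as stated in §1.

## 8. An example outside the three known families

The decoration $w=01$ is not maximal, a P-list or a star decoration. There are four columns, separated by three punctures.

Describe a full crossing of $Q$ by a word $xyz$ in the letters $\mathsf b,\mathsf a$, according as it passes below or above these punctures, read from left to right. Its image consists of the crossing $\mathsf{bb}x$ in the lower leg and the crossing $\mathsf a\bar z\mathsf a$ in the upper leg, where the bar exchanges the letters. The two are joined around the puncture in $D_+$ exactly when $y=\mathsf b$.

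Starting from $\Gamma_0$, the full crossings that occur are
$$A=\mathsf{bbb},\qquad B=\mathsf{aaa},\qquad C=\mathsf{aba},\qquad C'=\mathsf{bba}.$$
The only cancellation is in the image of $B$, which is pulled back to a short arc $t_1$ around the first puncture. Its image is an arc $t_2$. The image of $t_2$ consists of two crossings of kind $A$ and an arc $t_3$ over the last two columns. The image of $t_3$ consists of two crossings of kind $C$.

Thus $X$ is the set of label sequences of the following graph.

| State | $A$ | $B$ | $t_1$ | $t_2$ | $t_3$ | $C$ | $C'$ |
|---|---|---|---|---|---|---|---|
| Edge labelled $0$ goes to | $A$ | $t_1$ | $t_2$ | $A$ | none | $C'$ | $A$ |
| Edge labelled $1$ goes to | $B$ | $t_1$ | none | $t_3$ | $C$ | $C$ | $C$ |

The greedy computation of §4 gives two maximal pairs. The state $B$ gives $(10^\infty,\,01110^\infty)$, and the state $t_3$ gives $((100100101)^\infty,\,10^\infty)$. The pruning region is therefore the single rectangle
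$$\mathcal P=\{s:\ s^-\succ(100100101)^\infty,\quad s^+\succ01110^\infty\}.$$
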